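\documentclass[english,reqno]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*}

\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cU{{\mathcal U}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\fP{{\mathfrak P}}
\newcommand\fX{{\mathfrak X}}
\newcommand\fY{{\mathfrak Y}}
\newcommand\orb{{\mathrm{orb}}}
\newcommand\sm{{\mathrm{sm}}}
\newcommand\ddbar{\sqrt{-1}\partial\bar\partial}
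\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Optimal Bogomolov-Gieseker inequalities]{Orbifold Chern classes and optimal Bogomolov-Gieseker inequalities in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal projective variety of dimension $n\ge 3$ with quotient singularities in codimension 2, whose smooth locus has finite fundamental group. For any K\"ahler class on $X$, we show that a stable reflexive sheaf of rank $r$ has orbifold discriminant at least $c_X r^{n/(n-1)}-O(r)$, and we determine the optimal constant $c_X$. For an ample class, this computes the least discriminant in rank $r$ up to $O(r)$. We also describe the sheaves which come close to the bound.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Slope stability restricts the Chern classes that a vector bundle can have. Bogomolov showed in \cite{Bog78} that the discriminant $2rc_2-(r-1)c_1^2$ of a stable bundle of rank $r$ on a projective surface is nonnegative. Kawamata proved the same for orbifold Chern classes on surfaces with quotient singularities, see \cite{Kaw92}. On K\"ahler manifolds, the inequality comes from L\"ubke's curvature computation \cite{Lub82} and the Hermitian-Einstein metrics of \cite{Don85} and \cite{UY86}. Faulk constructed such metrics on orbifolds in \cite{Fau22}. Combining this with the orbifold modifications of \cite{KO25}, Ou obtained the following statement, in which $\hat\Delta=2r\hat c_2-(r-1)\hat c_1^2$.

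\begin{thm}[{\cite[Theorem 1.2]{Ou25}}]
\label{thm:Ou}
If a compact K\"ahler variety $(X,\omega)$ of dimension $n$ has quotient singularities in codimension 2, then $\hat\Delta(\cF)\cdot[\omega]^{n-2}\ge 0$ for every $\omega$-stable reflexive sheaf $\cF$.
\end{thm}

Equality holds exactly when $\cF$ is projectively flat on the smooth locus $X_{\sm}$, see \cite[Theorem A]{GP26} and also \cite{FO25}. There are now versions of the inequality for Higgs sheaves \cite{ZZZ26}, for mixed polarizations in Fujiki's class \cite{IJZ26}, and for arbitrary normal projective varieties \cite{Lan26}. A sharp version for unstable bundles on manifolds is given in \cite{ZZ26}. For stable sheaves, the lower bound in all these results is zero.

On special varieties one knows bounds which grow with the rank, for instance on $\mathbb P^2$ \cite{DLP85} and on K3 surfaces \cite{Muk84}. Strengthenings of this kind were conjectured for wider classes of varieties in \cite{DRY06} and \cite{FLZ22}. The counterexamples of Dell \cite{Del25} to the latter conjecture have infinite fundamental group. This leads to the problem of finding the best possible bound
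\[
\Delta_{\min}(r)=\inf\big\{\hat\Delta(\cF)\cdot[\omega]^{n-2}\ \big|\ \cF \text{ is reflexive and $\omega$-stable of rank } r\big\}.
\]

In this paper we solve this problem asymptotically, for projective varieties of dimension at least 3 and arbitrary K\"ahler classes. The answer depends on the order of $\pi_1(X_{\sm})$ and on the divisors of $X$. We set
\[
\delta=\min_D\, D\cdot[\omega]^{n-1}\qquad\text{and}\qquad v=\sup_{Z,M}\frac{M^{n-1}}{(M\cdot[\omega]^{n-2})^{n-1}}.
\]
Here $D$ runs over the prime divisors of $X$, $Z$ over their projective desingularizations, and $M$ over the nef and big line bundles on $Z$. The Khovanskii-Teissier inequality gives $0<v\le\delta^{2-n}$. If $[\omega]$ is the class of an ample divisor $H$, then $v=\delta^{2-n}$, and the supremum is attained by the pullback of $H$ to a divisor of degree $\delta$.

\begin{thm}
\label{thm:main}
Let $X$ be a normal complex projective variety of dimension $n\ge3$ with quotient singularities in codimension 2, and let $\omega$ be a K\"ahler form on $X$. Suppose that $\pi_1(X_{\sm})$ has finite order $N$, and put
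\[
c_X=2\Big(\frac{(n-1)!}{Nv}\Big)^{\frac1{n-1}}.
\]
\begin{enumerate}
\item There is a constant $C=C(X,\omega)$ such that every $\omega$-stable reflexive sheaf $\cF$, of any rank $r$, satisfies
\[
\Big(2r\hat c_2(\cF)-(r-1)\hat c_1(\cF)^2\Big)\cdot[\omega]^{n-2}\ \ge\ c_X\,r^{\frac n{n-1}}-Cr.
\]
\item The constant $c_X$ is optimal: $\Delta_{\min}(r)/r^{n/(n-1)}$ tends to $c_X$ as $r\to\infty$. If $[\omega]$ is the class of an ample divisor, then
\[
\Delta_{\min}(r)=2\Big(\frac{(n-1)!\,\delta^{n-2}}{N}\Big)^{\frac1{n-1}}r^{\frac n{n-1}}+O(r).
\]
\end{enumerate}
If instead $\pi_1(X_{\sm})$ has arbitrarily large finite quotients, then $\Delta_{\min}(r)/r^{n/(n-1)}$ tends to $0$.
\end{thm}

For example, with the hyperplane class, $\Delta_{\min}(r)$ is $2\sqrt2\,r^{3/2}+O(r)$ on $\mathbb P^3$ and $2\sqrt{10}\,r^{3/2}+O(r)$ on a smooth quintic threefold. By \cite{Bra21}, the finiteness assumption holds for all klt Fano varieties.

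The proof also shows that sheaves close to the bound are elementary transforms of sheaves which are trivial up to a summand of bounded rank.

\begin{thm}
\label{thm:structure}
In the situation of Theorem \ref{thm:main}, with $\pi_1(X_{\sm})$ finite, let $p\colon Y\to X$ be the finite normal cover extending the universal cover of $X_{\sm}$. For every $b>0$ there is $b'>0$ with the following property. Let $\cF$ be an $\omega$-stable reflexive sheaf of rank $r$ with $\hat\Delta(\cF)\cdot[\omega]^{n-2}\le c_Xr^{n/(n-1)}+br$. Then, up to replacing $\cF$ by its dual, there is an exact sequence
\[
0\to(p^*\cF\otimes\cA^{*})^{**}\to\cO_Y^{\oplus(r-s)}\oplus\cW\to\cT\to0,
\]
where $\cA$ and $\cW$ are reflexive of ranks $1$ and $s\le b'$, and $\cT$ is a torsion sheaf of degree at most $b'$.
\end{thm}

The argument runs as follows. We restrict the metrics of \cite{Ou25} to surface sections, and bound cohomology there with constants independent of the rank. The tool is a Cwikel-Lieb-Rozenblum estimate, proved by the method of Rumin \cite{Rum11} and Frank \cite{Fra14}. As a result, a stable sheaf of large rank and small discriminant has, after a twist, a large first cohomology group. In the manner of Reider \cite{Rei88}, we apply Theorem \ref{thm:Ou} to a universal extension, and find that most of this group comes from sections of a sheaf on a divisor of bounded degree. Counting these sections gives $c_X$. The examples for (2) are kernels of evaluation maps, as in \cite{Laz86}.

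We do not determine the optimal constant for surfaces, for non-projective K\"ahler varieties, or when $\pi_1(X_{\sm})$ is infinite with finite profinite completion.

\section{Orbifold Chern classes and curvature}
\label{sec:chern}

In this section, $X$ is a normal projective variety of dimension $n\ge 3$ with quotient singularities in codimension 2, and $\omega$ is a K\"ahler form. Throughout the paper, $C$ denotes a positive constant which may change from line to line. \emph{It never depends on the sheaf under consideration or on its rank.} The norm $|\cdot|$ of a linear map is the Hilbert-Schmidt norm.

We fix an orbifold modification of $X$ as in \cite[Section 2]{Ou25}. It is an isomorphism over a Zariski open subset $X^\circ$ whose complement has codimension at least 3. Let $\fX$ be the standard orbifold structure on $X^\circ$, viewed as a smooth Deligne-Mumford stack. A reflexive sheaf $\cF$ on $X$ induces a reflexive sheaf $\cF_{\orb}$ on $\fX$.

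Every algebraic coherent sheaf $\cT$ on $\fX$ has a finite locally free resolution by \cite[Theorem 1.2]{Tot04}. Thus it has a Chern character $\mathrm{ch}_2(\cT)$ in $H^4(X^\circ,\mathbb R)\cong H_{2n-4}(X,\mathbb R)$, and we set
\[
\tau(\cT)=\mathrm{ch}_2(\cT)\cdot[\omega]^{n-2}.
\]
This number is additive in exact sequences, and does not change if we remove a subset of codimension 3. For $\cT=\cF_{\orb}$ it therefore agrees with the number defined in \cite{Ou25}, and we denote it by $\tau(\cF)$. If $\cT$ is supported in codimension 2, then $\mathrm{ch}_2(\cT)$ is the class of an effective cycle. Its coefficients are the generic lengths of $\cT$ on the charts, divided by the orders of the generic isotropy groups. In particular $\tau(\cT)\ge0$ in this case.

Let $\cF$ be reflexive of rank $r$, and write $\deg\cF=\hat c_1(\cF)\cdot[\omega]^{n-1}$. Let $\nu_1\ge\dots\ge\nu_r$ be its Harder-Narasimhan slopes divided by $[\omega]^n$, each repeated according to the rank of its factor. We call them the normalized slopes, and define
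\begin{gather*}
\sigma(\cF)=[\omega]^n\sum_i\nu_i^2,\qquad e(\cF)=\sigma(\cF)-\tau(\cF),\\
\kappa(\cF)=\frac{\hat\Delta(\cF)\cdot[\omega]^{n-2}}{2r}=\frac{\hat c_1(\cF)^2\cdot[\omega]^{n-2}}{2r}-\tau(\cF).
\end{gather*}
We refine the Harder-Narasimhan filtration to a filtration $(\cF_a)$ with stable torsion-free quotients $\cQ_a$. Let $\cR_a=\cQ_a^{**}$, and let $\cZ_a$ be the cokernel of $(\cF_a)_{\orb}\to(\cR_a)_{\orb}$. It is supported in codimension 2, and
\begin{equation}
\label{eq:additive}
\sigma(\cF)=\sum_a\sigma(\cR_a),\qquad e(\cF)=\sum_a\big(e(\cR_a)+\tau(\cZ_a)\big).
\end{equation}

For every compact set $K\subseteq X^\circ$, the class $[\omega]$ contains a semipositive form $\theta$ which is an orbifold K\"ahler form near $K$; compare \cite[Section 2]{GP26}. Indeed, cover $K$ by finitely many charts with coordinates $z_i$ on which the groups act unitarily. Take smooth functions $\chi_i$ on $X$, compactly supported in the images of these charts and without common zero on $K$. The Cauchy-Schwarz inequality gives $\ddbar(\chi_i^2|z_i|^2)\ge\frac12\chi_i^2\ddbar|z_i|^2-C\omega$. So for small $\varepsilon_0>0$ we can take
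\begin{equation}
\label{eq:theta}
\theta=\omega+\varepsilon_0\,\ddbar\sum_i\chi_i^2|z_i|^2.
\end{equation}

For a unitary connection, $\Theta$ denotes $\frac{\sqrt{-1}}{2\pi}$ times its curvature, and $\Theta^0$ the trace-free part of $\Theta$.

\begin{lemma}
\label{lemma:slice}
The following properties hold.
\begin{enumerate}
\item Every reflexive sheaf satisfies $\tau\le\sigma/2$. Hence $e\ge\sigma/2\ge0$.
\item Let $S$ be a compact Riemannian orbifold of real dimension at most 4, let $T$ be a closed Euclidean ball, and let $\Phi\colon S\times T\to\fX$ be a smooth submersion. Let $\cF$ be a stable reflexive sheaf and let $k>e(\cF)$. Then there is a Hermitian metric on $\cF_{\orb}$, defined outside a closed subset $\Sigma$ of codimension at least 3, such that
\[
\Phi_t(S)\cap\Sigma=\emptyset\qquad\text{and}\qquad\int_S|\Phi_t^*\Theta|^2\le Ck
\]
for all $t$ in a set of positive measure. Here $C$ may depend on $\Phi$. The same holds with $\kappa$ and $\Theta^0$ in place of $e$ and $\Theta$.
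\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cF$ be stable. We use the following facts from \cite[Section 3]{Ou25}. There are a compact K\"ahler orbifold $(\mathfrak Z,\beta)$, a bimeromorphic morphism $q\colon\mathfrak Z\to X$ which is a morphism of orbifolds over $X^\circ$, and an orbifold vector bundle $\mathcal H$ on $\mathfrak Z$. Outside a subset $\Sigma\subseteq X$ of codimension at least 3, $q$ is an isomorphism identifying $\mathcal H$ with $\cF_{\orb}$. For small $\varepsilon>0$, the bundle $\mathcal H$ is stable for the class $q^*[\omega]+\varepsilon[\beta]$.

Take $\theta$ as in \eqref{eq:theta}, with $K$ containing the image of $\Phi$. By \cite[Theorem 1]{Fau22}, $\mathcal H$ has a Hermitian-Einstein metric for $\theta_\varepsilon=q^*\theta+\varepsilon\beta$. Its curvature satisfies $\Lambda\Theta_\varepsilon=n\nu_\varepsilon\,\mathrm{Id}$, where $\nu_\varepsilon$ tends to the normalized slope of $\cF$. We integrate the identity
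\[
n(n-1)\tr(\Theta_\varepsilon^2)\wedge\theta_\varepsilon^{n-2}=(|\Lambda\Theta_\varepsilon|^2-|\Theta_\varepsilon|^2)\,\theta_\varepsilon^n
\]
and its trace-free analogue, and obtain
\begin{align*}
\lim_{\varepsilon\to0}\int|\Theta_\varepsilon|^2\theta_\varepsilon^n&=n^2\sigma(\cF)-2n(n-1)\tau(\cF)\le2n(n-1)e(\cF),\\
\lim_{\varepsilon\to0}\int|\Theta^0_\varepsilon|^2\theta_\varepsilon^n&=2n(n-1)\kappa(\cF).
\end{align*}
Since $n|\Theta_\varepsilon|^2\ge|\Lambda\Theta_\varepsilon|^2$, the first limit is at least $n\sigma(\cF)$. This proves (1) for stable sheaves, and the general case follows from \eqref{eq:additive}.

The set $\Phi^{-1}(\Sigma)$ has real codimension at least 6, so its image in $T$ has measure zero. Choose a compact set $T'\subseteq T$ avoiding this image, with at least half the measure of $T$. On $\Phi(S\times T')$ the forms $\theta_\varepsilon$ converge uniformly to $\theta$. As $\Phi$ is a submersion, the direct image of the volume of $S\times T$ is at most $C\theta^n$. Hence $\int_{T'}\int_S|\Phi_t^*\Theta_\varepsilon|^2\le Ck$ for small $\varepsilon$, which implies (2). The argument for $\Theta^0$ is the same.
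\end{proof}

On curves we will use the following inequality of Atiyah and Bott \cite{AB83}.

\begin{lemma}
\label{lemma:AB}
Let $E$ be a Hermitian holomorphic bundle on a compact Riemann surface. Suppose that it has a filtration by subbundles whose quotients have decreasing slopes. List these slopes with multiplicities as $\mu_1\ge\dots\ge\mu_r$, and let $\mu$ be their mean. Then
\[
\sum\mu_i^2\le\Big(\int|\Theta|\Big)^2\qquad\text{and}\qquad\sum(\mu_i-\mu)^2\le\Big(\int|\Theta^0|\Big)^2.
\]
\end{lemma}

\begin{proof}
Split the filtration orthogonally, and let $\Psi$ act on each summand by its slope. A subbundle with orthogonal projection $\Pi$ has degree at most $\int\tr(\Pi\Theta)$, with equality for $E$ itself. Summation by parts gives $\sum\mu_i^2\le\int\tr(\Psi\Theta)$. Subtracting $r\mu^2$, we get $\sum(\mu_i-\mu)^2\le\int\tr((\Psi-\mu)\Theta^0)$. We conclude by the Cauchy-Schwarz inequality.
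\end{proof}

\section{Vector bundles on orbifold surfaces}
\label{sec:surface}

Let $(S,\theta)$ be a compact connected K\"ahler orbifold of complex dimension 2. We assume that it has finitely many orbifold points, that their complement is simply connected, and that $\theta$ is the curvature of a Hermitian line bundle $\cO(1)$. In particular $H^{0,1}(S)=0$. Bundles and sections are taken in the orbifold sense, and $\|\cdot\|$ is the $L^2$ norm.

The constants of this section depend only on the Riemannian orbifold $S$. They involve a finite covering, Sobolev and Poincar\'e constants, curvature bounds and the first eigenvalue on $1$-forms. They are therefore uniform when $(S,\theta)$ varies in a compact smooth family.

\begin{lemma}
\label{lemma:frame}
Let $E$ be a bundle of rank $r$ on $S$ with a unitary connection, and let $k=\int|\Theta|^2$. There is a smooth map $g$ from the trivial bundle $\mathbb C^r$ to $E$, of operator norm at most $1$ at every point, such that
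\[
\int_S\big(|\nabla g|^2+|1-g^*g|^2\big)\le Ck.
\]
\end{lemma}

\begin{proof}
Let $B\to S$ be the bundle of unitary embeddings of the tangent spaces into $\mathbb C^3$. It is a compact manifold on which $SU(3)$ acts with quotient $S$. Away from the orbifold points it is a principal $SU(3)$-bundle, so $B$ is simply connected. We give $B$ an invariant metric.

It is enough to construct $g$ for the pullback of $E$ to $B$. Indeed, $SU(3)$ acts on this pullback by parallel transport along the orbits. Hence the average $\bar g$ of $g$ satisfies $\|g-\bar g\|\le C\|\nabla g\|$ and $\|\nabla\bar g\|\le\|\nabla g\|$. It descends to $S$ and has the required properties.

Cover $B$ by finitely many small balls $U_i$ which, together with their intersections, are convex in coordinate charts. For $y\in U_i$, let $u^y$ be a unitary frame on $U_i$ which is parallel along the segments from $y$. Then
\[
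|\nabla u^y|(x)\le C\int_0^1|\Theta|\big((1-t)y+tx\big)\,dt.
\]
We square and integrate in $x$ and $y$. For each $t$, one of $t$ and $1-t$ is at least $1/2$, so the result is at most $Ck$. Thus there is a unitary frame $u_i$ on $U_i$ with $\int|\nabla u_i|^2\le Ck$.

By the Poincar\'e inequality, there are constant unitary matrices $c_{ij}=c_{ji}^{-1}$ with $\int_{U_i\cap U_j}|u_i^{-1}u_j-c_{ij}|^2\le Ck$. Hence $|c_{ij}c_{jl}c_{li}-1|\le C\sqrt k$ for every triangle of the nerve of the covering. Multiplying the $u_i$ by constant unitary matrices, we may assume that $c_{ij}=1$ on a maximal tree of the nerve. The nerve is simply connected. So in the free group on the remaining edges, every edge is a fixed product of conjugates of the triangle relations and their inverses. The Hilbert-Schmidt distance on $U(r)$ is bi-invariant, and we deduce that $|c_{ij}-1|\le C\sqrt k$ for all edges.

It follows that $\int_{U_i\cap U_j}|u_i-u_j|^2\le Ck$. For a partition of unity $(\chi_i)$, the map $g=\sum\chi_iu_i$ satisfies the lemma.
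\end{proof}

The proof of the next lemma follows \cite{Rum11} and \cite{Fra14}.

\begin{lemma}
\label{lemma:CLR}
Let $L=\nabla^*\nabla+1$ act on a bundle with a unitary connection on $S$. Let $(\phi_i)$ be an orthonormal basis of eigensections, with eigenvalues $\lambda_i$.
\begin{enumerate}
\item For every unit vector $\xi$ in the fibre at a point $x$, and every $t>0$, we have $\sum_{\lambda_i\le t}|\langle\phi_i(x),\xi\rangle|^2\le Ct^2$.
\item Let $R$ be a self-adjoint endomorphism of the bundle. If $\langle Lu,u\rangle\le\langle Ru,u\rangle$ on an $m$-dimensional space of smooth sections, then $m\le C\int|R|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Kato's inequality, $e^{-sL}$ is dominated by the corresponding scalar semigroup. By the Sobolev inequality in real dimension 4, the latter has norm at most $C/s$ from $L^2$ to $L^\infty$. Taking $s=1/t$, we get $\sup|u|\le Ct\|u\|$ for $u$ in the span of the $\phi_i$ with $\lambda_i\le t$. This implies (1).

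Summing (1) over dyadic intervals gives $\sum_{\lambda_i\le t}\lambda_i^{-1}|\langle\phi_i(x),\xi\rangle|^2\le C_0t$ for a constant $C_0$. Choose a basis $u_1,\dots,u_m$ of the space in (2), orthonormal for $\langle L\cdot,\cdot\rangle$, and put $\rho(x)=\sum u_a(x)u_a(x)^*$. Write $u_a=u_a^{\le t}+u_a^{>t}$ according to the spectrum of $L$. Bessel's inequality gives $\sum_a|\langle u_a^{\le t}(x),\xi\rangle|^2\le C_0t$. If $\xi$ is an eigenvector of $\rho(x)$ with eigenvalue $\rho_\xi$, the triangle inequality then yields
\[
\int_0^\infty\sum_a|\langle u_a^{>t}(x),\xi\rangle|^2\,dt\ge\int_0^{\rho_\xi/C_0}\big(\sqrt{\rho_\xi}-\sqrt{C_0t}\big)^2dt=\frac{\rho_\xi^2}{6C_0}.
\]
We sum over an eigenbasis and integrate over $S$. Since $\int_0^\infty\|u_a^{>t}\|^2dt=\langle Lu_a,u_a\rangle=1$, we obtain $\|\rho\|^2\le6C_0m$. On the other hand $m\le\int\tr(R\rho)\le\|R\|\,\|\rho\|$. This proves (2).
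\end{proof}

\begin{prop}
\label{prop:surface}
Let $E$ be a Hermitian holomorphic bundle of rank $r$ on $S$, and let $k=\int|\Theta|^2$. Then $h^0(E)\ge r-Ck$, and $h^1(E(-j))\le Ck$ for all $j\ge0$.
\end{prop}

\begin{proof}
For a $(0,1)$-form $\alpha$ with values in $E(-j)$, put $Q(\alpha)=2\|\bar\partial\alpha\|^2+2\|\bar\partial^*\alpha\|^2$. On a surface, the Weitzenb\"ock formula for $(0,1)$-forms involves only the primitive part of the curvature of the coefficient bundle. The twist does not contribute to this part. Hence
\begin{equation}
\label{eq:weitz}
Q(\alpha)=\langle(L+R_0-R)\alpha,\alpha\rangle,
\end{equation}
where $R_0$ and $R$ are self-adjoint endomorphisms, the operator norm of $R_0$ is at most a constant $C_0$, and $|R|\le C|\Theta|$.

Suppose that $j\ge1$. The Bochner-Kodaira-Nakano inequality shows that a harmonic form satisfies $j\|\alpha\|^2\le\langle R'\alpha,\alpha\rangle$, where $|R'|\le C|\Theta|$. With \eqref{eq:weitz}, this gives $\langle L\alpha,\alpha\rangle\le\langle(R+C_0R')\alpha,\alpha\rangle$. Thus $h^1(E(-j))\le Ck$ by Lemma \ref{lemma:CLR}.

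From now on $j=0$. Let $g$ be given by Lemma \ref{lemma:frame}. As $H^{0,1}(S)=0$, the $\mathbb C^r$-valued form $g^*\alpha$ satisfies
\[
\|g^*\alpha\|^2\le CQ(g^*\alpha)\le CQ(\alpha)+C\|(\nabla g^*)\alpha\|^2.
\]
We also have $\|\alpha\|\le\|g^*\alpha\|+\|(1-gg^*)\alpha\|$ and $|1-gg^*|=|1-g^*g|$. So there are a constant $\lambda\in(0,\frac14]$ and an endomorphism $R_1\ge0$ with
\begin{equation}
\label{eq:gap}
Q(\alpha)\ge4\lambda\|\alpha\|^2-\langle R_1\alpha,\alpha\rangle,\qquad\int\tr R_1\le Ck.
\end{equation}

Fix a large constant $t$, and write $\alpha=\alpha_1+\alpha_2$ with $\alpha_1=\alpha^{\le t}$. By Lemma \ref{lemma:CLR}(1), the compression of $R_1+R^2$ to the span of the $\phi_i$ with $\lambda_i\le t$ has trace at most $Ct^2k$. By Lemma \ref{lemma:CLR}(2), the operator $L-2R$ has at most $Ck$ nonpositive eigenvalues. Therefore, on a subspace of codimension at most $Ct^2k$, we have
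\[
\langle(R_1+R^2)\alpha_1,\alpha_1\rangle\le2\lambda\|\alpha_1\|^2\qquad\text{and}\qquad\langle R\alpha_2,\alpha_2\rangle\le\tfrac12\langle L\alpha_2,\alpha_2\rangle.
\]
We apply \eqref{eq:gap} to $\alpha_1$, and \eqref{eq:weitz} to $\alpha_2$ and to the mixed term. On this subspace we get
\[
Q(\alpha)\ge2\lambda\|\alpha_1\|^2+(t/2-C_0)\|\alpha_2\|^2-2(C_0+1)\|\alpha_1\|\,\|\alpha_2\|\ge\lambda\|\alpha\|^2,
\]
provided that $t$ is large in terms of $\lambda$ and $C_0$. Thus $\Box=2(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial)$ has at most $Ck$ eigenvalues in $[0,\lambda)$ on $(0,1)$-forms. In particular $h^1(E)\le Ck$. Applying $\bar\partial$, we also see that $\Box$ has at most $Ck$ eigenvalues in $(0,\lambda)$ on sections of $E$.

Finally, the Hermitian form $w\mapsto\|(\nabla g)w\|^2+\|(1-g^*g)w\|^2$ on $\mathbb C^r$ has trace at most $Ck$. So it is at most $\varepsilon|w|^2$ on a subspace of codimension at most $Ck/\varepsilon$. If $\varepsilon$ is a small enough constant, then $2\|\bar\partial(gw)\|^2<\lambda\|gw\|^2$ for every nonzero $w$ in this subspace. Hence $\Box$ has at least $r-Ck$ eigenvalues in $[0,\lambda)$ on sections. All but $Ck$ of them are zero, and the proposition follows.
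\end{proof}

\section{Sections of reflexive sheaves}
\label{sec:sections}

Let $X$ be as in Theorem \ref{thm:main}, with $G=\pi_1(X_{\sm})$ of order $N$. Let $p\colon Y\to X$ be the cover of Theorem \ref{thm:structure}. The variety $Y$ is projective, it has quotient singularities in codimension 2, and $Y_{\sm}$ is simply connected. As $p$ is finite, $p^*[\omega]$ is a K\"ahler class, which we still denote by $[\omega]$. We apply Section \ref{sec:chern} to $Y$, with a $G$-stable open set $Y^\circ$ and its orbifold $\fY$.

We fix a very ample divisor $H$ on $Y$ which is pulled back from $X$, and write $\cO(1)=\cO_Y(H)$. The invariants defined with $H$ in place of $[\omega]$ are denoted by $\tau_H$, $\sigma_H$ and $e_H$. The degrees of an effective cycle for $H$ and for $\omega$ are comparable, since any two K\"ahler forms on $Y$ are.

\begin{prop}
\label{prop:sections}
Let $\cW$ be a reflexive sheaf of rank $r$ on $Y$, and let $e=e(\cW)$. Then $e_H(\cW)\le Ce$, and
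\begin{align}
r&\le h^0(\cW)+C(1+e)^{n-1},\label{eq:sec1}\\
r&\le h^0(\cW)+h^1(\cW(-j))+Cj(1+e)^{n-2}\qquad\text{for all }j\ge1.\label{eq:sec2}
\end{align}
\end{prop}

\begin{proof}
Let $Y=Y_n\supset\dots\supset Y_2=S\supset\Gamma$ be a very general flag of hyperplane sections. The $Y_i$ are normal and the restrictions of $\cW$ are reflexive. We first prove that $e_H(\cW)\le Ce$ and that
\begin{equation}
\label{eq:onS}
\begin{gathered}
h^0(S,\cW)\ge r-Ce,\qquad h^1(S,\cW(-j))\le Ce\quad\text{for }j\ge0,\\
h^0(\Gamma,\cW(-j))=0\quad\text{for }j>C\sqrt e.
\end{gathered}
\end{equation}

A general surface section is a suborbifold of $\fY$ with finitely many orbifold points. Their complement is simply connected, by the Lefschetz theorem for the smooth quasi-projective variety $Y_{\sm}$, see \cite[Part II, Section 1.2]{GM88}. We fix one such surface, independently of $\cW$. The nearby sections $S_t$, for $t$ in a small closed ball $T$, form a smoothly trivial family of orbifolds, and its total space maps submersively to $\fY$. We equip them with the form \eqref{eq:theta} built from the Fubini-Study form. Then Proposition \ref{prop:surface} holds on all $S_t$ with the same constant.

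Suppose that $\cW$ is stable, and let $k>e$. By Lemma \ref{lemma:slice}, there is a metric with $\int_{S_t}|\Theta|^2\le Ck$ for a set of $t$ of positive measure. For each such $t$, Crofton's formula gives $\int_\Gamma|\Theta|\le C\sqrt k$ for a set of hyperplane sections $\Gamma\subset S_t$ of positive measure. Both estimates therefore hold for some very general flag. The first one gives $-\tau_H(\cW)\le Ck$, and allows us to use Proposition \ref{prop:surface}. By Lemma \ref{lemma:AB}, the second one bounds the Harder-Narasimhan slopes of $\cW|_\Gamma$ by $C\sqrt k$. Applied to the restriction of the Harder-Narasimhan filtration of $\cW$ for $H$, the same lemma gives $\sigma_H(\cW)\le Ck$. The dimensions in \eqref{eq:onS} are the same for all very general flags, so we may let $k$ tend to $e$. This settles the stable case.

In general we use the sheaves $\cQ_a\subseteq\cR_a$ and $\cZ_a$ of \eqref{eq:additive}. The length of $(\cR_a/\cQ_a)|_S$ is at most $C\tau_H(\cZ_a)\le C\tau(\cZ_a)$, and $\Gamma$ avoids its support. In short exact sequences, $h^1$ is subadditive and $h^0-h^1$ is superadditive. Moreover $\sigma_H(\cW)\le\sum\sigma_H(\cR_a)$, because the Harder-Narasimhan polygon of an extension lies below that of the direct sum. Summing over $a$, we obtain \eqref{eq:onS} and $e_H(\cW)\le Ce$.

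Next we use Mumford's argument from \cite[Lecture 14]{Mum66}. Let $\cU=\mathcal Hom(\cW|_S,\omega_S)$, so that $h^1(\cU(j))=h^1(S,\cW(-j))$ by Serre duality. By \eqref{eq:onS} and duality on $\Gamma$, the bundle $\cU|_\Gamma$ is $j_0$-regular for some $j_0$ with $1\le j_0\le C(1+\sqrt e)$. For $j\ge j_0$ we have an exact sequence
\[
H^0(\cU(j))\to H^0(\cU(j)|_\Gamma)\to H^1(\cU(j-1))\to H^1(\cU(j))\to0.
\]
If the first map is surjective for one such $j$, then by regularity it is surjective for all larger $j$. In that case $h^1(\cU(j))=0$ by Serre vanishing. Thus $h^1(\cU(j))$ decreases strictly until it vanishes. It follows that $h^1(S,\cW(-j))=0$ for $j\ge J$, where $J\le C(1+e)$.

For $3\le i\le n$, the restriction sequences give
\begin{align}
h^1(Y_i,\cW(-j))&\le h^1(Y_i,\cW(-j-1))+h^1(Y_{i-1},\cW(-j)),\label{eq:res1}\\
h^0(Y_{i-1},\cW)&\le h^0(Y_i,\cW)+h^1(Y_i,\cW(-1)).\label{eq:res2}
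\end{align}
As $\cW|_{Y_i}$ has depth at least 2, we have $h^1(Y_i,\cW(-j))=0$ for $j\gg0$. By \eqref{eq:res1} and induction on $i$, this number vanishes for $j\ge J$, and is at most $C(1+e)^{i-1}$ for $j\ge0$. Then \eqref{eq:onS} and \eqref{eq:res2} give
\[
r\le h^0(Y,\cW)+h^1(Y,\cW(-1))+C(1+e)^{n-2}.
\]
This implies \eqref{eq:sec1}. Using \eqref{eq:res1} $j-1$ times with $i=n$, we obtain \eqref{eq:sec2}.
\end{proof}

The next lemma shows that the group $H^1(\cW(-j))$ in \eqref{eq:sec2} comes from a divisor when $j$ is large.

\begin{lemma}
\label{lemma:Reider}
Let $\cW$ be a reflexive sheaf on $Y$, and let $j$ be a positive integer with $j^2>16\,e_H(\cW)$. Then there is a canonical reflexive sheaf $\cW'\supseteq\cW$ of the same rank such that
\begin{enumerate}
\item $\cW'/\cW$ has $H$-degree at most $4e_H(\cW)/j$;
\item $\cW'/\cW$ is generated by global sections at the generic points of its support;
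\item $h^1(\cW(-j))\le h^0(\cW'/\cW)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=h^1(\cW(-j))$ and $k=e_H(\cW)/H^n$. If $m=0$ we take $\cW'=\cW$. Otherwise we form the universal extension
\[
0\to\cW\to\cG\to\cO(j)^{\oplus m}\to0.
\]
Let $(x_i)$ and $(y_i)$ be the normalized slopes, for $H$, of $\cG$ and of $\cW\oplus\cO(j)^{\oplus m}$. By Lemma \ref{lemma:slice}(1), those of $\cW$ are at most $\sqrt{2k}<j/2$. Hence $y_1=\dots=y_m=j$ and $y_{m+1}<j/2$. The same lemma gives
\[
\sigma_H(\cG)\ge2\tau_H(\cG)=mj^2H^n+2\tau_H(\cW)\ge mj^2H^n+\sigma_H(\cW)-2e_H(\cW),
\]
that is, $\sum y_i^2-\sum x_i^2\le2k$.

The partial sums $b_l=\sum_{i\le l}(y_i-x_i)$ are nonnegative, and the last one is zero. Summation by parts gives
\[
2k\ge\sum_lb_l\big((y_l-y_{l+1})+(x_l-x_{l+1})\big)\ge b_m\,j/2.
\]
So $b_m\le4k/j<j/4$, and therefore $x_m\ge j-b_m>y_{m+1}+b_m\ge x_{m+1}$. Thus the Harder-Narasimhan filtration of $\cG$ has a term $\cG^+$ of rank $m$ and degree $(mj-b_m)H^n$. If $\cG^+\cap\cW$ were nonzero, this degree would be at most $(mj-j/2)H^n$. Hence $\cG^+\cap\cW=0$.

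We set $\cW'=(\cG/\cG^+)^{**}$. Then $\cW'/\cW$ has degree $b_mH^n$. It contains $\cO(j)^{\oplus m}/\cG^+$, and agrees with it outside codimension 2. As $\cW$ is reflexive, the support of $\cW'/\cW$ is a divisor. This proves (1) and (2).

We have $H^0(\cW(-j))=0$, and the extension is universal. So $H^0(\cG(-j))=0$, and $\mathbb C^m$ injects into $H^0((\cW'/\cW)(-j))$. Multiplication by a general section of $\cO(j)$ gives (3).
\end{proof}

We now count these sections. This is the step which produces the constant
\[
c_0=\frac{v}{(n-1)!\,N^{n-2}}.
\]

\begin{lemma}
\label{lemma:count}
For every $d>0$ there is a constant $C(d)$ with the following property. Let $\cW\subseteq\cW'$ be reflexive sheaves of the same rank on $Y$. Suppose that $\cW'/\cW$ has degree at most $d$, and is generated by global sections at the generic points of its support. Suppose also that the pair $\cW\subseteq\cW'$ is isomorphic to its pullback by every element of $G$. Then the number $t=\tau(\cW')-\tau(\cW)+C(d)$ is nonnegative, and
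\[
h^0(\cW'/\cW)\le c_0\,t^{n-1}.
\]
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $d$. Effective divisors of degree at most $d$ form a bounded family. So their numbers of components, their multiplicities, and the intersection numbers which appear below are bounded by $C$.

We call a torsion sheaf on $\fY$ pure if it has no nonzero subsheaf supported in codimension 2. The sheaf $\cT=\cW'_{\orb}/\cW_{\orb}$ is pure, and $H^0(Y,\cW'/\cW)$ injects into $H^0(\fY,\cT)$. Let $D=\sum l_PP$ be the divisor of $\cT$, where the $P$ are prime. We denote by $\fP\subset\fY$ the reduced Cartier divisor over $P$, and by $G_P\subseteq G$ the stabilizer of $P$. We put $c_P=v\,|G_P|^{2-n}/(n-1)!$.

\smallskip
\emph{Step 1.} Let $\cL$ be a pure sheaf with support $\fP$ and generic length one. We show that
\begin{equation}
\label{eq:rankone}
h^0(\cL)\le c_P\max\{0,\tau(\cL)+C\}^{n-1}.
\end{equation}
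Let $W\ne0$ be a finite-dimensional space of sections. It defines a linear system on $P$. On some $G_P$-equivariant desingularization $Z\to P$, the moving part is a line bundle $M$ generated by $W\subseteq H^0(Z,M)$. A general $w\in W$ gives an injection $\cO_{\fP}\to\cL$. The divisor of $w$ on $Z$ is reduced, and each of its components meets the open subset of $P\cap Y_{\sm}$ on which $Z=P$ and $M=\cL$. So the cycle of the cokernel dominates the image of this divisor. As $\tau(\cO_{\fP})=-\frac12P^2\cdot[\omega]^{n-2}$, we get $M\cdot[\omega]^{n-2}\le\tau(\cL)+C$. The nef and big line bundle $M'=M+(n-1)H$ then satisfies
\[
M'\cdot[\omega]^{n-2}\le\tau(\cL)+C.
\]

At a general point of $Z$, choose local coordinates which are ratios of sections of $H$ with a common denominator. The associated lexicographic valuation takes $\dim W$ distinct values $a\in\mathbb Z^{n-1}$ on $W\setminus\{0\}$. Multiplying by square-free monomials, we see that the Okounkov body of $M'$ contains all the cubes $a+[0,1]^{n-1}$. By \cite[Theorem A]{LM09}, this body has volume $(M')^{n-1}/(n-1)!$. Hence
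\[
\dim W\le(M')^{n-1}/(n-1)!.
\]

The group $G_P$ acts faithfully on $Z$, since $p$ is \'etale in codimension 1. The class $\sum_{\gamma\in G_P}\gamma^*M'$ descends to a nef and big class $\overline M$ on $Z/G_P$, which is birational to the divisor $p(P)$. We have $\overline M\cdot[\omega]^{n-2}=M'\cdot[\omega]^{n-2}$, and the Khovanskii-Teissier inequalities give $\overline M^{\,n-1}\ge|G_P|^{n-2}(M')^{n-1}$. By the definition of $v$, we obtain
\[
(M')^{n-1}\le v\,|G_P|^{2-n}\big(M'\cdot[\omega]^{n-2}\big)^{n-1}.
\]
The last three displayed inequalities prove \eqref{eq:rankone}.

\smallskip
\emph{Step 2.} Let $\cT_P$ be the quotient of $\cT$ by the subsheaf of sections vanishing at the generic point of $P$. It is pure, and generically generated by global sections. Take a nonzero section, and the largest power $a<l_P$ of the ideal of $\fP$ which does not annihilate it. We obtain an injection $\cO_{\fP}(-a\fP)\to\cT_P$. Let $\cL_1$ be the largest subsheaf which agrees generically with the image. Then $\tau(\cL_1)\ge\tau(\cO_{\fP}(-a\fP))\ge-C$. The quotient $\cT_P/\cL_1$ is again pure and generically generated by global sections.

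Continuing in this way, we filter $\cT_P$ with $l_P$ pure quotients $\cL_i$ of generic length one, all satisfying $\tau(\cL_i)\ge-C$. We add the inequalities \eqref{eq:rankone}, and use that $x\mapsto x^{n-1}$ is superadditive for $x\ge0$. This gives
\[
h^0(\cT_P)\le c_P\,t_P^{n-1},\qquad\text{where }t_P=\tau(\cT_P)+C\ge0.
\]

\smallskip
\emph{Step 3.} Multiplication by the ideal of $D-l_PP$ defines a map $\cT_P(l_PP-D)\to\cT$. The sum of these maps is injective, and its cokernel is supported in codimension 2. Hence $\sum t_P\le\tau(\cT)+C$. We take this last constant as $C(d)$, so that $0\le\sum t_P\le t$.

The numbers $t_P$ are constant on each $G$-orbit $O$ of components, and $|O|\,|G_P|=N$. Thus $\sum_{P\in O}c_Pt_P^{n-1}=c_0(\sum_{P\in O}t_P)^{n-1}$. Since $\cT$ injects into $\bigoplus\cT_P$, we conclude that $h^0(\cT)\le c_0(\sum t_P)^{n-1}\le c_0t^{n-1}$.
\end{proof}

We will also need the following standard fact, valid on any normal projective variety.

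\begin{lemma}
\label{lemma:gg}
Let $\cQ$ be a torsion-free sheaf of rank $q\ge1$, generated by a subspace $W\subseteq H^0(\cQ)$. Then $\dim W\le q-1+h^0(\det\cQ)$, and $h^0(\det\cQ)$ is bounded in terms of $\deg\cQ$.
\end{lemma}

\begin{proof}
General sections $w_1,\dots,w_{q-1}\in W$ are linearly independent outside codimension 2. If $w_1\wedge\dots\wedge w_{q-1}\wedge w=0$, then $w$ is a combination of the $w_i$ with coefficients regular in codimension 1, hence constant. This proves the first assertion. The multiplicity of an effective divisor at a smooth point is at most its degree in a projective embedding. So a section of $\det\cQ$ is determined by a jet of bounded order.
\end{proof}

\section{Optimal Bogomolov-Gieseker inequality}

We prove the lower bound first, then Theorem \ref{thm:structure}, and finally the optimality of the constant.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
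We keep the notation of Section \ref{sec:sections}. Put $\kappa=\kappa(\cF)$ and $k=1+\kappa$. Since $c_X=\frac2Nc_0^{-1/(n-1)}$, we have to show that
\begin{equation}
\label{eq:goal}
r\le c_0(N\kappa+C)^{n-1}.
\end{equation}
By Theorem \ref{thm:Ou} we have $\kappa\ge0$. So we may assume that $r$ is larger than any given constant, and that $r\ge\frac12c_0(N\kappa)^{n-1}$. As $n\ge3$, this implies $k^2\le Cr$.

\begin{claim}
\label{claim:twist}
There is a reflexive sheaf $\cA$ of rank one on $Y$, with $\gamma^*\cA\cong\cA$ for all $\gamma\in G$, such that $\cV=(p^*\cF\otimes\cA^*)^{**}$ satisfies
\[
|\deg\cV|\le Ck\qquad\text{and}\qquad|\hat c_1(\cV)^2\cdot[\omega]^{n-2}|\le Ck^2.
\]
\end{claim}

We postpone the proof of the claim. Replacing $\cF$ and $\cA$ by their duals if necessary, we assume that $\deg\cV\le0$. The sheaf $\cV$ is semistable, because the maximal destabilizing subsheaf of $(p^*\cF)^{**}$ descends to $X$. We have $\kappa(\cV)=N\kappa$. The claim and $k^2\le Cr$ then give
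\begin{equation}
\label{eq:eV}
\sigma(\cV)\le C\qquad\text{and}\qquad e(\cV)\le N\kappa+C.
\end{equation}

Moreover $h^0(\cV)=0$. Otherwise, the $G$-translates of a nonzero map $\cA\to(p^*\cF)^{**}$ would generate an invariant subsheaf of rank at most $N<r$ and of slope at least $\deg\cA$. It would descend to a subsheaf contradicting the stability of $\cF$. Now \eqref{eq:sec1} gives $r\le Ck^{n-1}$, so $k$ is also as large as we wish.

Let $\eta>0$ be a constant to be chosen below, and let $j=\lceil\eta k\rceil$. We have $e_H(\cV)\le Ck$ by Proposition \ref{prop:sections}. So for large $k$, Lemma \ref{lemma:Reider} provides $\cV'\supseteq\cV$ with $d:=\deg(\cV'/\cV)\le C/\eta$. The construction is canonical, so the pair $\cV\subseteq\cV'$ is isomorphic to its pullbacks by $G$.

The normalized slopes of $\cV'$ are at least that of $\cV$, and the differences add up to $d/[\omega]^n$. Hence $\sigma(\cV')\le2\sigma(\cV)+Cd^2$. We write $e'=e(\cV')\ge0$. By \eqref{eq:eV},
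\[
\tau(\cV')-\tau(\cV)=e(\cV)-e'+\sigma(\cV')-\sigma(\cV)\le N\kappa-e'+C(1+d^2).
\]
By Lemma \ref{lemma:count}, there is a constant $C_\eta\ge1$, depending on $\eta$, such that $K=N\kappa+C_\eta$ satisfies $e'\le K$ and
\begin{equation}
\label{eq:h0T}
h^0(\cV'/\cV)\le c_0(K-e')^{n-1}\le c_0K^{n-1}-c_0\,e'K^{n-2}.
\end{equation}

We compare $r$ with $h^0(\cV'/\cV)$ in two ways. First we apply \eqref{eq:sec2} to $\cV$, and use Lemma \ref{lemma:Reider}(3) and $j\le2\eta K$. Then we apply \eqref{eq:sec1} to $\cV'$, and use that $H^0(\cV')$ injects into $H^0(\cV'/\cV)$. We find
\begin{equation}
\label{eq:two}
r\le h^0(\cV'/\cV)+C_1\min\big\{\eta K^{n-1},\ 1+(e')^{n-1}\big\},
\end{equation}
where $C_1$ does not depend on $\eta$.

Define $\lambda>0$ by $C_1\lambda^{n-2}=c_0/2$, and choose $\eta=c_0\lambda/(2C_1)$. If $e'\ge\lambda K$, then $C_1\eta K^{n-1}\le\frac12c_0e'K^{n-2}$. If $e'\le\lambda K$, then $C_1(e')^{n-1}\le\frac12c_0e'K^{n-2}$. In both cases, \eqref{eq:h0T} and \eqref{eq:two} give
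\begin{equation}
\label{eq:final}
r\le c_0K^{n-1}-\tfrac12c_0\,e'K^{n-2}+C_1.
\end{equation}
Since $e'\ge0$, this implies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:twist}]
Let $U=p^{-1}(X_{\sm})$. It is smooth, quasi-projective and simply connected. Its algebraic Picard group is the class group of $Y$. This group is finitely generated, since a smooth projective compactification of $U$ is simply connected. By the Kummer sequence, $\Pic(U)/m$ injects into $H^2(U,\mathbb Z/m)$ for every $m\ge1$. It follows that $c_1$ embeds $\Pic(U)$ as a direct summand of the lattice $H^2(U,\mathbb Z)$. We fix a projection onto this summand, and a $G$-invariant norm on $H^2(U,\mathbb R)$.

By the Hurewicz theorem, there are smooth maps $f_l\colon S^2\to U$ whose classes form a basis of $H_2(U,\mathbb Z)$ modulo torsion. Using flows of vector fields, we extend each $f_l$ to a submersion $S^2\times T\to U$. We compose it with $p$ and apply Lemma \ref{lemma:slice}(2) to $\cF$. For some member of the family, the pullback of $\cF$ to $S^2$ is a bundle with a unitary connection such that $\int|\Theta^0|^2\le Ck$.

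This connection defines a holomorphic bundle on $\mathbb P^1$, which splits as $\bigoplus\cO(m_i)$. Let $\mu$ be the mean of the $m_i$, and let $a_l$ be an integer nearest to $\mu$. Then $|m_i-a_l|\le2|m_i-\mu|$. As the $m_i-a_l$ are integers, Lemma \ref{lemma:AB} gives
\[
\Big|\sum_im_i-ra_l\Big|\le\sum_i(m_i-a_l)^2\le4\sum_i(m_i-\mu)^2\le Ck.
\]
The $a_l$ define a class $a\in H^2(U,\mathbb Z)$ with $\|p^*c_1(\cF)-ra\|\le Ck$. After applying the projection, we may assume that $a=c_1(\cA)$ for a reflexive sheaf $\cA$ of rank one on $Y$.

For $\gamma\in G$ we have $\|\gamma^*a-a\|\le Ck/r\le C/\sqrt r$. As $r$ is large, $\gamma^*a=a$, and so $\gamma^*\cA\cong\cA$. Finally, the two numbers in the claim are the values at $c_1(\cV)$ of a fixed linear form and a fixed quadratic form on $\Pic(U)$. Since $\|c_1(\cV)\|\le Ck$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
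Here $C$ may depend on $b$. For bounded $r$ we can take $s=r$ and $\cT=0$. So we assume that $r$ is large. The hypothesis reads $N\kappa\le(r/c_0)^{1/(n-1)}+Nb/2$. Hence the proof of Theorem \ref{thm:main}(1) applies, and $r\ge c_0K^{n-1}-CK^{n-2}$. From \eqref{eq:final} we get $e'\le C$. The dual of $\cV'$ has the same invariant $e'$. By \eqref{eq:sec1}, both $\cV'$ and its dual have at least $r-C$ independent sections.

Let $\cQ\subseteq\cV'$ be the subsheaf generated by the global sections. As $\cV$ is semistable of nonpositive degree, $\deg\cQ\le d\le C$. By Lemma \ref{lemma:gg}, $\rk\cQ\ge r-C$. Thus $(\cV'/\cQ)^*$ is a subsheaf of bounded rank of $\cV^*$, which is semistable of bounded slope. The subsheaf generated by its sections has bounded rank and degree, so $h^0((\cV'/\cQ)^*)\le C$ by the same lemma.

This last space is the kernel of the natural map $H^0((\cV')^*)\to H^0(\cV')^*$. Therefore the pairing between sections of $\cV'$ and of its dual has rank at least $r-C$. A pairing of rank $r-s$ splits off a direct summand $\cO_Y^{\oplus(r-s)}$ of $\cV'$. We take $\cT=\cV'/\cV$.
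\end{proof}

It remains to construct stable sheaves of small discriminant.

\begin{prop}
\label{prop:examples}
Let $(X,\omega)$ be as in Section \ref{sec:chern}, and let $G$ be a finite quotient of $\pi_1(X_{\sm})$. Let $Z$ be a projective desingularization of a prime divisor $D\subset X$, and let $M$ be a big and basepoint-free line bundle on $Z$. Then for every large $r$ there is an $\omega$-stable reflexive sheaf $\cF$ of rank $r$ with
\[
\kappa(\cF)\le\big(M\cdot[\omega]^{n-2}\big)\Big(\frac{(n-1)!\;r}{|G|\,M^{n-1}}\Big)^{\frac1{n-1}}+O(1).
\]
\end{prop}

\begin{proof}
In this proof, $p\colon Y\to X$ is the finite normal cover with group $G$ which is \'etale over $X_{\sm}$. Let $P=p^{-1}(D)$, a reduced divisor whose components are permuted transitively by $G$. Let $Z'$ be the normalization of $Z$ in the ring of rational functions of $P$. Then $Z'/G=Z$, and there is an equivariant morphism $f\colon Z'\to Y$ which is birational onto $P$.

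By the asymptotic Riemann-Roch theorem,
\[
h^0(Z',M^{t})=\frac{|G|\,M^{n-1}}{(n-1)!}\,t^{n-1}+O(t^{n-2}),
\]
where $M^t$ is the $t$-th tensor power. Let $t$ be the least positive integer for which this number is at least $r$. Then
\[
t=\Big(\frac{(n-1)!\;r}{|G|\,M^{n-1}}\Big)^{\frac1{n-1}}+O(1),
\]
and the excess over $r$ is $O(t^{n-2})$. The invariant part $H^0(Z,M^t)$ has dimension of order $t^{n-1}$. Replacing it by a subspace, we obtain a $G$-submodule $W\subseteq H^0(Z',M^t)$ of dimension exactly $r$. We set
\[
\cV=\ker\big(W\otimes\cO_Y\to f_*M^t\big),\qquad\cF=(p_*\cV)^G.
\]
These sheaves are reflexive of rank $r$, and $(p^*\cF)^{**}=\cV$. We have $H^0(\cV)=0$ and $\hat c_1(\cV)=-P$.

We first estimate $\kappa$. Outside a fixed subset of codimension 3 in $Y$, the map $f$ is the normalization of $P$. There, $M$ pulls back to the normalization $\bar f\colon\overline{\fP}\to\fY$ of the divisor over $P$. The kernel of $W\otimes\cO_{\fY}\to\bar f_*M^t$ is $\cV_{\orb}$, and the cokernel is supported in codimension 2. Using a general section of $M^t$, we get
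\[
-\tau(\cV)\le\tau(\bar f_*M^t)=\tau(\bar f_*\cO_{\overline{\fP}})+t\,|G|\,\big(M\cdot[\omega]^{n-2}\big).
\]
Since $|G|\,\kappa(\cF)=\kappa(\cV)=-\tau(\cV)+O(1)$, this is the stated bound.

Suppose that $\cF$ is not stable. Then $\cV$ has a saturated $G$-invariant subsheaf $\cV_1$ of rank $s$, with $0<s<r$, such that
\begin{equation}
\label{eq:destab}
-\deg\cV_1\le\frac sr\deg P<\deg P.
\end{equation}
Its saturation in $W\otimes\cO_Y$ has nonpositive degree. The two first Chern classes differ by an invariant effective divisor supported on $P$, that is, by a multiple of $P$. By \eqref{eq:destab} this multiple is zero. So $\cQ=(W\otimes\cO_Y)/\cV_1$ is torsion-free.

As $H^0(\cV_1)=0$, the space $W$ injects into $H^0(\cQ)$. Lemma \ref{lemma:gg} gives $s+1\le h^0(\det\cQ)\le C$, with $C$ independent of $r$. Then \eqref{eq:destab} shows that $\deg\cQ=O(1/r)$. But $h^0(\det\cQ)\ge2$, so $\deg\cQ$ is the degree of a nonzero effective divisor on $Y$. This is impossible for large $r$.
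\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By homogeneity and continuity, the supremum $v$ can be computed with very ample line bundles $M$. We have $\hat\Delta\cdot[\omega]^{n-2}=2r\kappa$. So for every finite quotient $G$ of $\pi_1(X_{\sm})$, Proposition \ref{prop:examples} gives
\[
\limsup_{r\to\infty}\frac{\Delta_{\min}(r)}{r^{n/(n-1)}}\le2\Big(\frac{(n-1)!}{|G|\,v}\Big)^{\frac1{n-1}}.
\]
If $|G|$ can be arbitrarily large, then the limit is $0$, because $\Delta_{\min}(r)\ge0$ by Theorem \ref{thm:Ou}. If $\pi_1(X_{\sm})$ is finite, we take $G=\pi_1(X_{\sm})$, and the limit is $c_X$ by (1).

Suppose finally that $[\omega]$ is the class of an ample divisor. We apply Proposition \ref{prop:examples} to a prime divisor of degree $\delta$, with $M$ the pullback of a very ample multiple of $[\omega]$. This pair attains $v=\delta^{2-n}$, so $\Delta_{\min}(r)\le c_Xr^{n/(n-1)}+O(r)$. Together with (1), this proves (2).
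\end{proof}

\end{document}
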